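\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}\newcommand{\fq}{\mathfrak q}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
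\newcommand{\bB}{\mathbf B}\newcommand{\bE}{\mathbf E}\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Algebraic Anosov actions of arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37C85, 37D20; secondary: 22E40, 22F30}
\keywords{Algebraic Anosov action, lattice, compact homogeneous space}

\begin{abstract}
We classify, up to finite covers, the algebraic Anosov actions of all connected Lie groups on spaces of finite volume. Barbot and Maquera described those of nilpotent groups on closed manifolds as nil-suspensions. Here the acting group is arbitrary, the lattice need not be uniform, and the answer is an explicit list with a converse. We then allow compact homogeneous spaces with non-discrete isotropy. On these, a homogeneous Anosov action of a nilpotent group is finitely covered by an algebraic one exactly when its Anosov elements are dense. This always holds for flows, and it fails for some actions of $\RR^k$, for every $k\ge2$.
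\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let a connected Lie group $H$ act locally freely, and not transitively, on a Riemannian manifold $M$. Let $T\cO$ be the bundle tangent to the orbits. An element $a\in H$ is \emph{Anosov} if it preserves a continuous splitting $TM=E^s\oplus T\cO\oplus E^u$ such that, for some $c,\lambda>0$, at every point and for all $n\ge0$,
\begin{align*}
\|Da^n|_{E^s}\|&\le ce^{-\lambda n}\min\{1,m(Da^n|_{T\cO})\},\\
\|Da^{-n}|_{E^u}\|&\le ce^{-\lambda n}\min\{1,m(Da^{-n}|_{T\cO})\}.
\end{align*}
Here $m$ is the conorm, and one of $E^s,E^u$ may be zero. The action is \emph{Anosov} if it has such an element \cite{PS,BM2}. When $H$ is nilpotent, the growth along $T\cO$ is polynomial and the conorms can be omitted.

The classical examples are \emph{algebraic}. One takes a lattice $\Gamma$ in a Lie group $G$, a compact subgroup $K$, and a subalgebra $\fh$ which normalizes $\fk$ and meets it trivially. Then $\fh$ acts on the right on $\Gamma\backslash G/K$. Suspensions of nilmanifold automorphisms and Weyl chamber actions arise in this way.

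Tomter \cite{T1,T2} classified algebraic Anosov flows on closed manifolds. Barbot and Maquera \cite{BM1} treated nilpotent groups $H$, again on closed manifolds. They showed that, up to commensurability, the action is a nil-suspension (an equivariant nilmanifold bundle) over one of two bases: the suspension of an Anosov $\ZZ^p$-action on a torus, or a central extension of a modified Weyl chamber action. Their theorem does not say which nil-suspensions exist, although they determine those with torus fibres over irreducible lattices of higher rank. For non-nilpotent groups we know only of examples, such as those in \cite[\S2]{BM2}.

We remove the hypotheses on $H$ and on $\Gamma$, and we replace nil-suspensions by a list. The first theorem lists the spaces. The data are:

-- a simply connected nilpotent group $U$ with a lattice $\Lambda$;

-- a semisimple group $S$ acting on $U$ through $\rho$, with a lattice $\Gamma_0$ preserving $\Lambda$;

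-- two homomorphisms $\varphi,\psi$ with abelian image, which twist the group laws of $U$ and $\Lambda$;

-- a cocycle $\tau$ of $\Gamma_0$ with values in the centre of $U$.

\noindent They define a group $G(U,S,\rho,\varphi)$ and a subgroup $\Gamma(\Lambda,\psi,\Gamma_0,\tau)$ by the formulas \eqref{eq:G} and \eqref{eq:Gamma}.

\begin{theorem}\label{th:lattice}
Let $\Gamma$ be a lattice in a simply connected Lie group $G$. Then $G$ is isomorphic to some $G(U,S,\rho,\varphi)$, and a finite index subgroup of $\Gamma$ is conjugate to some $\Gamma(\Lambda,\psi,\Gamma_0,\tau)$. Conversely, each $\Gamma(\Lambda,\psi,\Gamma_0,\tau)$ is a lattice, and it is uniform if and only if $\Gamma_0$ is.
\end{theorem}

This refines Mostow's theorem that a lattice can virtually be deformed into a semidirect product \cite{Mo}, which is used in \cite{BM1}. The proof rests on the Malcev splitting and on Mostow's algebraic hull. The difference is that we need the lattice itself, with arbitrary compact factors, since a deformation changes the action.

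The second theorem lists the acting algebras. Let $\fa$ be the space of diagonalizable derivations defined in \S\ref{sub:weights}; it is a Cartan subspace when $\fg$ is semisimple. For $b\in\fa$ and an interval $I$, let $\fg^I(b)$ be the sum of the eigenspaces of $b$ with eigenvalue in $I$.

\begin{theorem}\label{th:acting}
An algebraic action on $\Gamma\backslash G/K$ is Anosov if and only if the proper subalgebra $\fp=\fh\oplus\fk$ is conjugate to $\fg^I(b)$ for some $b\in\fa$ and some interval $I\ni0$. In particular, there are finitely many such $\fp$ up to conjugacy. If $\fg$ is semisimple, they are exactly the proper subalgebras which are parabolic in a Levi component of a parabolic subalgebra of $\fg$.
\end{theorem}

Theorems \ref{th:lattice} and \ref{th:acting} together classify algebraic Anosov actions up to finite covers. For nilpotent groups they give an exact existence criterion. The subalgebra killed by $\fa$ has the form $\fz=\fm\oplus\fa_L\oplus\fu_0$, where $\fm\oplus\fa_L$ is the centralizer of a Cartan subspace $\fa_L$ in $\fs$, and $\fu_0\subset\fu$.

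\begin{theorem}\label{th:nil}
Let $\Gamma$ be a lattice in $G(U,S,\rho,\varphi)$. Some finite index subgroup of $\Gamma$ occurs in an algebraic Anosov action of a nilpotent group if and only if $\fa\neq0$ and both $\fm$ and $\varphi(U)$ act trivially on $\fu_0$. In that case these actions are, up to conjugacy, exactly those with $\fp=\fz$ and $\fk\supset[\fm,\fm]$. The acting group is abelian if and only if $\fu_0$ is.
\end{theorem}

One hypothesis remains: $\Gamma$ is discrete. It is natural to expect that replacing $\Gamma$ by any closed cocompact subgroup $D$ produces nothing new. We call the resulting actions \emph{homogeneous}, and we determine when this expectation is correct for nilpotent groups.

\begin{theorem}\label{th:homog}
For a homogeneous Anosov action of a nilpotent group $H$ on a closed manifold $D\backslash G/K$, the following are equivalent:
\begin{enumerate}
\item[(a)] the action is finitely covered by an algebraic action;
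\item[(b)] it preserves a probability measure of full support;
\item[(c)] some Anosov element has no wandering point;
\item[(d)] the Anosov elements are dense in $H$.
\end{enumerate}
If they fail, every Anosov element has an open dense set of wandering points.
\end{theorem}

Condition (d) is automatic for flows. In higher rank it is not.

\begin{theorem}\label{th:example}
For every $k\ge2$ there is a homogeneous Anosov action of $\RR^k$ on a compact homogeneous space of dimension $2k+2$ which has analytic bundles $E^s,E^u$ and no dense orbit. It is not finitely covered by an algebraic action.
\end{theorem}

These examples are induced from a parabolic subgroup, a classical device for semisimple groups (see \cite{St}). The non-transitive Anosov actions of $\RR^k$ previously known to us come from non-transitive Anosov flows, as in \cite[Example 4]{BM0}.

\subsection*{Notations}
Lie algebras are denoted by the corresponding gothic letters, and identity components by a superscript $0$. For $g\in G$, let $\exp\delta(g)$ be the hyperbolic part of $\Ad g$ in its real Jordan decomposition. Thus $\delta(g)$ is a derivation of $\fg$, diagonalizable over $\RR$. For $Y\in\fg$ we write $\delta(Y)=\delta(\exp Y)$.

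\subsection*{Organization of the paper}
Section \ref{sec:prelim} gives a linear criterion for the Anosov property. Section \ref{sec:ex} constructs the examples and proves Theorem \ref{th:example}. Theorems \ref{th:lattice}, \ref{th:acting} and \ref{th:nil} are proved in Section \ref{sec:class}, and Theorem \ref{th:homog} in Section \ref{sec:homog}. Section \ref{sec:concl} returns to nil-suspensions and flows. The classical facts (F1)--(F6) and two standard lemmas are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homogeneous actions}

\begin{definition}
A \emph{homogeneous action} is a quadruple $(G,K,D,\fh)$ as follows.

-- $G$ is a simply connected Lie group, and $D$ is a lattice or a closed cocompact subgroup. Its Lie algebra $\fd$ contains no non-zero ideal of $\fg$, so that $\fg$ is an algebra of vector fields on $X=D\backslash G$.

-- $K$ is a compact connected group acting freely on $X$, generated by a subalgebra $\fk\subset\fg$.

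-- $\fh\subset\fg$ is a subalgebra normalizing $\fk$, with $\fh\cap\fk=0$. The algebra $\fp=\fh\oplus\fk$ acts locally freely, and not transitively, on $X$.

\noindent The simply connected group $H$ then acts on $M=X/K$. The action is \emph{algebraic} if $D=\Gamma$ is a lattice.
\end{definition}

Dividing $G$ by the kernel of its action on $X$ turns $K$ into a compact subgroup. So this includes the definition of \cite{BM1}, where $K$ may be taken connected after a finite cover. A finite index subgroup of $\Gamma$ gives a finite cover of the action, $K$ being replaced by the group that $\fk$ generates on the cover.

Let $P\subset G$ be the connected subgroup with Lie algebra $\fp$. It induces on $M$ the same transformations as $H$. Being connected, it acts on $K$ by inner automorphisms, so the centre of $\fk$ is central in $\fp$. Replacing $\fh$ by the centralizer of $\fk$ in $\fh+[\fk,\fk]$ does not change the action. As in \cite{BM1}, we therefore assume that $[\fh,\fk]=0$.

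For $x=Dg$, the subalgebra $\fd_x=\Ad(g^{-1})\fd$ consists of the fields which vanish at $x$. The set $\cD=\{\fd_x:x\in X\}$ is a compact subset of a Grassmannian. We fix a $K$-invariant Euclidean norm on $\fg$ and give $TX$ and $TM$ the quotient norms. The derivative of the action is
\begin{equation}\label{eq:der}
Da\,(Y(x))=(\Ad(a^{-1})Y)(xa).
\end{equation}

\subsection{The Anosov property}

Given $a\in P$, let $I$ be the smallest interval containing $0$ and the eigenvalues of $\delta(a)$ on $\fp$. Let $\fg^u,\fg^c,\fg^s$ be the sums of the eigenspaces of $\delta(a)$ for the eigenvalues below $I$, in $I$ and above $I$. These are $K$-invariant, because $\delta(a)$ kills $\fk$.

\begin{proposition}\label{pr:crit}
The element $a$ is Anosov if and only if, for every $x\in X$,
\begin{equation}\label{eq:crit}
\fd_x=(\fd_x\cap\fg^u)\oplus(\fd_x\cap\fg^c)\oplus(\fd_x\cap\fg^s),\qquad \fg^c=\fp\oplus(\fd_x\cap\fg^c).
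\end{equation}
The bundles $E^s,E^u$ are then the images of $\fg^s,\fg^u$, and are analytic. For an algebraic action the condition reads $\fp=\fg^c$.
\end{proposition}

\begin{proof}
Since $\cD$ is compact, the norm on $T\cO$ is uniformly equivalent to a fixed norm on $\fp/\fk$. By \eqref{eq:der}, the Anosov estimates therefore say that $a$ contracts $E^s$ at a uniform exponential rate larger than $\max I$, and that $a^{-1}$ contracts $E^u$ at a uniform rate larger than $-\min I$.

Assume \eqref{eq:crit}. The three summands of $\fd_x$ are images of $\fd_x$ under fixed projections. Their dimensions are lower semicontinuous and have constant sum, hence are constant. So the images of $\fg^s$ and $\fg^u$ are analytic invariant subbundles, which together complement $T\cO$. The estimates follow from \eqref{eq:der} and the compactness of $\cD$.

Conversely, let $a$ be Anosov. If $D$ is discrete, the derivative is the constant map $\Ad(a^{-1})$ on $\fg/\fk$. Hence $E^s$ and $E^u$ lie in the images of $\fg^s$ and $\fg^u$. As $\fp\subset\fg^c$, counting dimensions gives $\fp=\fg^c$.

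If $X$ is compact, the angles of the splitting are bounded below. By \eqref{eq:der}, a vector coming from $\fg^s$ decays faster than any non-zero vector of $T\cO\oplus E^u$, so it lies in $E^s$. Likewise $\fg^u$ maps into $E^u$. A vector coming from $\fg^c$ grows too slowly in the future to have a component in $E^u$, and too slowly in the past to have one in $E^s$. So $\fg^c$ maps into $T\cO$, which gives the second equality of \eqref{eq:crit}.

It also follows that the three components of any $Y\in\fd_x$ are tangent at $x$ to the $K$-orbit. Now $\Ad(a)$ acts isometrically on $\fk$, while the $s$- and $u$-components are contracted by $a$ and $a^{-1}$. Hence these two components vanish at $x$, and so does the third.
\end{proof}

When $\fh$ is nilpotent, $\delta(a)$ vanishes on $\fp$ for every $a\in P$, so $I=\{0\}$. Moreover $\delta$ is then linear on $\fp$, and its values commute with one another.

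\section{Examples}\label{sec:ex}

\subsection{The groups}

Let $U$ be a simply connected nilpotent Lie group. Let $S=L\times C$ be simply connected and semisimple, with $C$ compact and $L$ without compact factors. Let $\rho:S\to\Aut(U)$ and $\varphi:U\to\Aut(U)$ be continuous homomorphisms such that:

-- $\varphi(U)$ consists of commuting semisimple automorphisms, which commute with $\rho(S)$;

-- $\varphi\circ\sigma=\varphi$ for every $\sigma$ in $\rho(S)$ or in $\varphi(U)$.

\noindent Let $T$ be the identity component of the real Zariski closure of $\varphi(U)$. The second condition also holds for $\sigma\in T$. Define
\begin{equation}\label{eq:G}
G(U,S,\rho,\varphi)=\{u\,\varphi(u)\,s:\ u\in U,\ s\in S\}\subset U\rtimes(T\times S).
\end{equation}
This is a closed normal subgroup, diffeomorphic to $U\times S$. Its radical $R$ is the graph of $\varphi$, and we identify $\fr$ with $\fu$ as a $(T\times S)$-module. The group $N=(\ker\varphi)^0$ is normal in $G$, and $\fn$ contains $[\fu+\ft+\fs,\fu]$. Every simply connected Lie group has this form (Lemma \ref{le:malcev}).

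\subsection{The lattices}\label{sub:lattices}

Choose the following data.
\begin{enumerate}
\item[(L1)] A lattice $\Lambda\subset U$ and a homomorphism $\psi:\Lambda\to C$ with abelian image, such that each automorphism $\theta(\lambda)=\varphi(\lambda)\rho(\psi(\lambda))$ preserves $\Lambda$ and $\psi$.
\item[(L2)] A lattice $\Gamma_0\subset S$ which centralizes $\psi(\Lambda)$, such that $\rho(\Gamma_0)$ preserves $\Lambda$ and $\psi$.
\item[(L3)] A cocycle $\tau:\Gamma_0\to Z$, where $Z$ is the vector group of central elements of $U$ which lie in $N$ and are fixed by $\theta(\Lambda)$.
\end{enumerate}
Put $\hat\lambda=\lambda\,\varphi(\lambda)\,\psi(\lambda)$ and $\hat\gamma=\tau(\gamma)\,\gamma$, and define
\begin{equation}\label{eq:Gamma}
\Gamma(\Lambda,\psi,\Gamma_0,\tau)=\{\hat\lambda\hat\gamma:\ \lambda\in\Lambda,\ \gamma\in\Gamma_0\}\subset G(U,S,\rho,\varphi).
\end{equation}

\begin{lemma}\label{le:converse}
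This set is a lattice. It is uniform if and only if $\Gamma_0$ is.
\end{lemma}

\begin{proof}
The product $\hat\lambda\hat\mu$ is the element attached to $\lambda\cdot\theta(\lambda)\mu$, so the $\hat\lambda$ form a discrete subgroup $\hat\Lambda$ of $RC$. The map $\gamma\mapsto\hat\gamma$ is a homomorphism, and $\hat\gamma\hat\lambda\hat\gamma^{-1}$ is the element attached to $\rho(\gamma)\lambda$. So \eqref{eq:Gamma} is a group.

The group $\Lambda\cap\ker\varphi\cap\ker\psi$ lies in $\hat\Lambda$ and is cocompact in its Zariski closure $N_1\subset U$. By (L1), $\theta(\Lambda)$ acts trivially on $U/N_1$, so $\hat\Lambda$ acts there by the translations of $\Lambda$. Hence $\hat\Lambda$ is cocompact on $U=RC/C$, and therefore in $RC$. The group \eqref{eq:Gamma} meets $RC$ in a finite extension of $\hat\Lambda$, and has the same image in $L$ as $\Gamma_0$. We conclude by (F1).
\end{proof}

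\begin{remark}
The group $\rho(\Gamma_0)$ is always arithmetic, even in rank one. Indeed, it is discrete, so it is a lattice in $\rho(S)$, and hence in the real points of its own Zariski closure. That closure is defined over $\QQ$, and its integer points contain $\rho(\Gamma_0)$, necessarily with finite index.
\end{remark}

\begin{remark}
The homomorphism $\psi$ cannot be omitted, because a lattice need not meet the radical in a lattice. See \cite{Ge}, which discusses an example of Starkov and the statements in the literature on this point.
\end{remark}

\subsection{Weights}\label{sub:weights}

Let $\fa_L$ be a Cartan subspace of $\fl$, and let $\fm\oplus\fa_L$ be its centralizer in $\fs$. The algebra $\fm$ is compact and contains the Lie algebra of $C$. Let $\fa_R\subset\ft$ be the space of hyperbolic parts of elements of $d\varphi(\fu)$. Then
\[
\fa=\fa_L\oplus\fa_R
\]
acts faithfully on $\fg$ by commuting diagonalizable derivations. Its zero weight space is $\fz=\fm\oplus\fa_L\oplus\fu_0$, where $\fu_0$ is the zero weight space in $\fu$.

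\begin{lemma}\label{le:weights}
\textup{(i)} Every $b\in\fa$ equals $\delta(Y)$ for some $Y\in\fz$.

\textup{(ii)} Every commuting family of derivations of the form $\delta(g)$ is conjugate into $\fa$ by an element of $G$.
\end{lemma}

\begin{proof}
(i) The action of $T\times S$ on $\fu$ is completely reducible and $d\varphi$ is invariant. So $d\varphi$ takes all its values on vectors $Y$ fixed by $T\times S$. For such a $Y$ and for $b_1\in\fa_L$, the element $b_1+Y+d\varphi(Y)$ lies in $\fz$. Its adjoint action is the sum of the semisimple map $\ad b_1+d\varphi(Y)$ and the commuting nilpotent map $\ad Y$. This proves (i).

(ii) Consider the algebraic subgroup of $\Aut(\fg)$ generated by $U$, $T$ and $S$. Its unipotent radical is $\Ad U$, and $T$ and $S$ generate a maximal reductive subgroup. The family is tangent to a split torus, which some $v\in U$ conjugates into that reductive subgroup, by (F5). Since $T$ is central there, we may use $v\varphi(v)\in G$ instead of $v$.

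After this conjugation, $\exp\delta(g)$ equals its projection to the reductive subgroup. For $g=u\varphi(u)s$, this projection is the hyperbolic part of $\varphi(u)\Ad s$. The $T$-components of the family thus lie in $\fa_R$, and an element of $S$ conjugates the $S$-components into $\fa_L$.
\end{proof}

\subsection{Examples with non-discrete isotropy}

\begin{proof}[Proof of Theorem \ref{th:example}]
Let $V=\RR^2\oplus\RR^2\oplus\RR\oplus\dots\oplus\RR$, with $k$ summands. Let $\SL(2,\RR)$ act in the standard way on the two planes and trivially on the lines. Let $A=\{s\in\RR^k:\sum s_i=0\}$ act on the $i$-th summand by $e^{s_i}$. Put
\[
G=(\SL(2,\RR)\times A)\ltimes V,\qquad Q=(B\times A)\ltimes V,
\]
where $B$ is the upper triangular group with positive diagonal. (Passing to the universal cover of $G$ changes nothing.) Let $\ell\subset\RR^2$ be the $B$-invariant line. The subspace $V'=\ell\oplus\ell$ of the two planes is normal in $Q$.

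Unipotent elements of $B$ act trivially on $V/V'$. Hence $Q/V'=\RR^k\ltimes\RR^{k+1}$, where $(\operatorname{diag}(e^t,e^{-t}),s)$ acts diagonally with exponents
\[
2t,\quad s_1-t,\quad s_2-t,\quad s_3,\ \dots,\ s_k .
\]
These sum to zero, and they identify $\RR^k$ with the group of all positive diagonal matrices of determinant one. By Dirichlet's theorem, the integers and the totally positive units of a totally real field of degree $k+1$ give a uniform lattice in $Q/V'$. Let $D$ be its preimage in $Q$. As $Q\backslash G$ is a circle, $X=D\backslash G$ is compact, of dimension $2k+2$.

Take $K$ trivial, and let $H=\RR^k$ be the group of the elements $(\operatorname{diag}(e^t,e^{-t}),s)$. Each $\fd_x$ is $\ell_x\oplus\ell_x$ for some line $\ell_x$, so $H$ acts locally freely. Choose $a\in H$ with
\[
0<|t|<\min(|s_1|,|s_2|),\qquad s_i\ne0\quad(i\ge3).
\]
Then $\fg^c=\fh$. The two exponents $s_i\pm t$ on the $i$-th plane have the same sign, so each plane lies entirely in $\fg^s$ or in $\fg^u$. Thus \eqref{eq:crit} holds, and $a$ is Anosov with analytic bundles.

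The equivariant map $x\mapsto\ell_x$ sends $X$ onto the projective line, where $H$ has two fixed points and two open orbits. So $H$ has no dense orbit in $X$. It also has no invariant probability of full support, so no finite cover is algebraic.
\end{proof}

\section{Classification of algebraic Anosov actions}\label{sec:class}

\subsection{The lattice: proof of Theorem \ref{th:lattice}}

By Lemma \ref{le:malcev} we may take $G=G(U,S,\rho,\varphi)$, and Lemma \ref{le:converse} is the converse statement. Write $\gamma\in\Gamma$ as
\[
\gamma=u(\gamma)\,t(\gamma)\,l(\gamma)\,c(\gamma)\in U\rtimes(T\times L\times C),\qquad t(\gamma)=\varphi(u(\gamma)),
\]
and put $\theta(\gamma)=t(\gamma)\rho(l(\gamma)c(\gamma))$. The maps $t,l,c,\theta$ are homomorphisms, and $u$ is a cocycle:
\[
u(\gamma\gamma')=u(\gamma)\cdot\theta(\gamma)u(\gamma').
\]
The group $\Gamma$ acts on $G/S=U$ by $v\mapsto u(\gamma)\cdot\theta(\gamma)v$. Let $\Gamma_1=\Gamma\cap RC$ be the kernel of $l$. We will replace $\Gamma$ several times by a finite index subgroup. It is finitely generated by (F1).

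\smallskip\noindent\emph{Step 1: the action of $\Gamma_1$ on $U$.}
Let $J$ be the closure of the image of $\Gamma$ in $S$. By (F2), $J^0$ is solvable. Its projection $l(J)$ to $L$ is closed, because $C$ is compact, and has finite covolume. By Borel density, the Lie algebra of $l(J)$ is a solvable ideal of $\fl$, hence zero. So $l(\Gamma)$ is a lattice in $L$, and $\Gamma_1$ is a lattice in $RC$.

By (F3) we may assume that $\theta(\Gamma)$ and $c(\Gamma)$ are neat. The closure of $c(\Gamma_1)$ is then connected and contained in $J^0$, so it is a torus $C_0$. It is normal in the connected closure of $c(\Gamma)$, hence central there. Consequently $\theta(\Gamma_1)$ consists of commuting semisimple automorphisms and is central in $\theta(\Gamma)$.

The group $\Gamma_1$ is a lattice in the solvable group $RC_0$. So it is polycyclic and acts properly and cocompactly on $U=RC/C$. A point stabilizer is a finite subgroup of an $R$-conjugate of $C$. It embeds in the torsion-free group $c(\Gamma)$, so it is trivial. Thus $\Gamma_1$ acts freely, and it is torsion-free of rank $\dim U$.

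\smallskip\noindent\emph{Step 2: a rational structure.}
Let $\bB$ be the Zariski closure of $\Gamma_1$ in $U\rtimes\Aut(U)$. Let $\bT_1$ be the Zariski closure of $\theta(\Gamma_1)$, which is a torus. The unipotent radical of $\bB$ is $U_1=\bB\cap U$. By (F5), a maximal real torus of $\bB$ is conjugate under $U$ to $\bT_1$, so it fixes a point $v\in U$. Then $\Gamma_1$ acts freely and properly on the contractible manifold $U_1v$. This forces $\dim U_1\ge\dim U$, so
\[
\bB=U\rtimes\bT_1 .
\]
The centralizer of $U$ in $\bB$ lies in $U$, since $\bT_1$ acts faithfully by semisimple automorphisms. By (F4), $\bB$ has a $\QQ$-structure with $\Gamma_1\subset\bB(\QQ)$, and conjugation by each $\gamma\in\Gamma$ is defined over $\QQ$.

Let $\bE$ be the Zariski closure of $\theta(\Gamma)$. It lies in the product of the commuting Zariski closures of $\rho(L)$ and $\rho(C)T$. By Borel density its Lie algebra projects onto that of $\rho(L)$. The second factor has no non-trivial real unipotent element, so $\bE$ is reductive. The Lie algebra of $\bE$ therefore has an ideal mapping isomorphically onto that of $\rho(L)$. This ideal has no compact factor, so it projects trivially to the second factor. Hence $\bE\supset\rho(L)$.

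The image of $\Gamma$ in $\GL(\fb)$ consists of rational matrices. Its Zariski closure $\Ad(U)\rtimes\bE$ is therefore defined over $\QQ$. By (F5), some conjugate $v\bE v^{-1}$, with $v\in U$, is defined over $\QQ$. Conjugate $\Gamma$ by $v\varphi(v)\in G$ and transport the $\QQ$-structure. This does not change $t,l,c,\theta$, and now $\bE$ itself is defined over $\QQ$. So both $\theta(\gamma)$ and $\Ad u(\gamma)$ are rational on $\fb$.

The kernel of $\Ad:U\to\GL(\fb)$ is the rational subgroup $Z_1$ of central elements of $U$ fixed by $\bT_1$. The preimage of $\bE$ in $\bB$ is the $\QQ$-group $Z_1\times\bT_1$, so its unique maximal torus $\bT_1$ is defined over $\QQ$. We obtain
\begin{equation}\label{eq:rat}
u(\Gamma)\subset U(\QQ)Z_1,\qquad u(\Gamma_1)\subset U(\QQ).
\end{equation}

\smallskip\noindent\emph{Step 3: the cocycle $\tau$.}
Choose a $\QQ$-linear complement $\RR'$ of $\QQ$ in $\RR$, and put $Z'=Z_1(\QQ)\otimes\RR'$. Then $U(\QQ)Z_1=U(\QQ)\times Z'$ as abstract groups, and $\theta(\Gamma)$ preserves both factors. By \eqref{eq:rat} we can write $u=u_0\tau$, where $u_0$ and $\tau$ are cocycles with values in $U(\QQ)$ and $Z'$. Moreover $\tau$ is trivial on $\Gamma_1$.

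\smallskip\noindent\emph{Step 4: the lattice $\Lambda$.}
Let $\Gamma_N$ be the kernel of $(t,c)$ on $\Gamma_1$. It is a discrete subgroup of $U$, normal in $\Gamma$, and it contains $[\Gamma_1,\Gamma_1]$. It is a lattice in its Zariski closure $N_1$, which is rational and contains $[\bB,\bB]$. So $u$ induces a homomorphism from $\Gamma_1$ to the vector group $U/N_1$. Its image is finitely generated, rational and cocompact, hence a lattice.

Conjugation by $\Gamma$ preserves these two lattices. The group $U$ acts trivially on the successive quotients of the rational filtration
\[
\fu\supset\fn_1\supset[\fu,\fn_1]\supset[\fu,[\fu,\fn_1]]\supset\cdots,
\]
so $\theta(\Gamma)$ preserves a lattice in each of them. Take an adapted basis, and rescale it to clear the denominators of the off-diagonal blocks of finitely many generators and their inverses. This gives a $\theta(\Gamma)$-invariant $\ZZ$-lattice in $\fu(\QQ)$.

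By (F6) there are $\theta(\Gamma)$-invariant lattices $\Lambda''\subset\Lambda'\subset U(\QQ)$ such that $\Lambda'$ contains the values of $u_0$ on generators, and $\Lambda''\cap N_1\subset\Gamma_N$. Then $u_0(\Gamma)\subset\Lambda'$, and the rule
\begin{equation}\label{eq:aff}
\gamma\cdot v=u_0(\gamma)\cdot\theta(\gamma)v
\end{equation}
defines an action of $\Gamma$ on the finite set $\Lambda'/\Lambda''$. Replace $\Gamma$ by the stabilizer of the trivial coset. Now $u_0(\Gamma)\subset\Lambda''$ and $\Gamma_N=\Lambda''\cap N_1$.

Put $\Lambda=u(\Gamma_1)$. It is a union of cosets of $\Gamma_N$, and its image in $\Lambda''/\Gamma_N$ is a subgroup of finite index. So $\Lambda$ is a lattice in $U$. Since $\Gamma_1$ acts freely, $u:\Gamma_1\to\Lambda$ is a bijection. It induces a group isomorphism $\Gamma_1/\Gamma_N\to\Lambda/\Gamma_N$. Hence $\psi(u(\gamma))=c(\gamma)$ defines a homomorphism $\psi:\Lambda\to C_0$, trivial on $\Gamma_N$. The group $\theta(\Gamma_1)$ preserves $\Lambda''$ and acts trivially on $\Lambda''/\Gamma_N$, so it preserves $\Lambda$ and $\psi$. Thus (L1) holds, and $\Gamma_1=\hat\Lambda$.

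\smallskip\noindent\emph{Step 5: a complement to $\Gamma_1$.}
Let $\Gamma_2$ be the stabilizer of $1\in\Lambda''$ for the action \eqref{eq:aff}. The normal subgroup $\Gamma_1$ acts freely on $\Lambda''$, with finitely many orbits since it is cocompact on $U$. The stabilizer of the orbit of $1$ is $\Gamma_1\Gamma_2$, which therefore has finite index. So we may assume $\Gamma=\Gamma_1\rtimes\Gamma_2$, with $u=\tau$ on $\Gamma_2$.

\smallskip\noindent\emph{Step 6: $\tau$ takes its values in $N$.}
We first show that $t(\Gamma)$ is discrete. The group $\theta(\Gamma)$ lies in an arithmetic subgroup of $\bE$, so its image in the torus $\bE/[\bE,\bE]$ is discrete, by (F3). Dividing by the Zariski closure of $\rho(S)$ maps this torus to a quotient of the Zariski closure of $T$ by a finite group, and sends $\theta(\gamma)$ to the class of $t(\gamma)$. On real points the kernel is compact, because $[\bE,\bE]\supset\rho(L)$. So this map is proper, and $t(\Gamma)$ is discrete.

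It follows that $\varphi^{-1}(t(\Gamma))/N$ is a discrete subgroup of the vector group $U/N$. It contains the cocompact image of $\Lambda$. Hence $N$ is rational, and $u(\Gamma)$ maps into the rational points of $U/N$. On the other hand, $Z'$ maps into $(U/N)(\QQ)\otimes\RR'$, which contains no non-zero rational point. So $\tau(\Gamma_2)\subset N$, and $t$ is trivial on $\Gamma_2$.

The projection to $S$ now identifies $\Gamma_2$ with a subgroup $\Gamma_0$. This is a lattice, since it maps injectively onto $l(\Gamma)$. We have $\Gamma_2=\{\tau(\gamma)\gamma:\gamma\in\Gamma_0\}$, with $\tau$ a cocycle into $Z_1\cap N=Z$. This is (L3). By Step 1, $\Gamma_0$ centralizes $\psi(\Lambda)$. Finally $Z$ centralizes $\hat\Lambda$, so $\Gamma_0$ normalizes $\hat\Lambda$. This says that $\rho(\Gamma_0)$ preserves $\Lambda$ and $\psi$, which is (L2). \qed

\subsection{The acting algebra: proof of Theorem \ref{th:acting}}

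If $a$ is Anosov, Proposition \ref{pr:crit} gives $\fp=\fg^I(\delta(a))$, and Lemma \ref{le:weights}(ii) conjugates $\delta(a)$ into $\fa$. Conversely, if $\fp=\fg^I(b)$ with $0\in I$, then $\fp\supset\fz$. By Lemma \ref{le:weights}(i), $b=\delta(a)$ for some $a\in P$. For this element $\fg^c=\fp$, so it is Anosov. Each such $\fp$ is a sum of weight spaces of $\fa$, which gives the finiteness.

Let $\fg$ be semisimple, and choose simple restricted roots which are non-negative on $b$. Put
\[
\Theta_\pm=\{\alpha\text{ simple}:\ \pm\alpha(b)\in I\}.
\]
One of these two sets contains the other. A positive root $\chi$ with $\pm\chi(b)\in I$ is a sum of elements of $\Theta_\pm$. Conversely, the root spaces of such sums are generated by the simple root spaces in $\Theta_\pm$. As $\fp$ is a subalgebra, it is therefore the sum of $\fz$, the positive root spaces supported in $\Theta_+$, and the negative root spaces supported in $\Theta_-$. This is a parabolic subalgebra of the Levi component defined by the larger set.

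Conversely, a parabolic subalgebra of a Levi component is conjugate to one of these with $\Theta_-\subset\Theta_+$. Take $n$ larger than the height of every root. Let the simple roots take at $b$ the value $0$ on $\Theta_-$, the value $1$ on $\Theta_+\setminus\Theta_-$, and the value $n$ elsewhere. The subalgebra is then $\fg^{[0,n-1]}(b)$. \qed

\smallskip
For instance, $\mathfrak{sl}(3,\RR)$ has six such subalgebras up to conjugacy: the diagonal algebra, $\mathfrak{gl}(2,\RR)$, a Borel subalgebra of $\mathfrak{gl}(2,\RR)$, and the three proper parabolic subalgebras.

\subsection{Nilpotent groups: proof of Theorem \ref{th:nil}}

Suppose that the action is Anosov and $\fh$ is nilpotent. After conjugation, $\fp$ is a sum of weight spaces containing $\fz$. Every $\delta(Y)$ with $Y\in\fp$ vanishes on $\fp$, so Lemma \ref{le:weights}(i) gives $\fp=\fz$. In particular $\fa\ne0$.

The radical of $\fz=\fh\oplus\fk$ is the sum of $\fh$ and the centre of $\fk$. It is nilpotent, and it commutes with the unique Levi factor $[\fk,\fk]$. Hence $[\fk,\fk]=[\fm,\fm]$, and this algebra acts trivially on $\fu_0$. The centre of $\fm$ lies in the radical, so it acts on $\fu_0$ both nilpotently and semisimply, hence trivially. If $Y\in\fu$ is fixed by $T\times S$, then $Y+d\varphi(Y)$ lies in the radical of $\fz$, and the semisimple part of its adjoint action is $d\varphi(Y)$. So $\varphi(U)$ also acts trivially on $\fu_0$.

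Conversely, under these conditions $\fz$ is the direct product of $\fm$, $\fa_L$ and the nilpotent algebra $\fu_0$. If $\fp=\fz$ and $\fk\supset[\fm,\fm]$, then $\fh\simeq\fz/\fk$ is nilpotent, and the action is Anosov by Theorem \ref{th:acting}. As $\fz=\fh\times\fk$, the algebra $\fh$ is abelian exactly when the radical of $\fz$ is, that is, when $\fu_0$ is.

It remains to exhibit one such action. Take $\fk=[\fm,\fm]$ and let $\fh$ be the radical of $\fz$. The subgroup $K_1\subset G$ tangent to $\fk$ is compact. By (F3) we may assume that $\Ad\Gamma$ is torsion-free. The stabilizers in $K_1$ are then central in $G$, so $K=K_1/(K_1\cap\Gamma)$ acts freely. \qed

\section{Non-discrete isotropy}\label{sec:homog}

We prove Theorem \ref{th:homog}. Throughout this section $X$ is compact and $\fh$ is nilpotent. For an Anosov element $a\in H$, consider the condition
\[
(*)\qquad \delta(a)\,\fd_x\subset\fd_x\quad\text{for every }x\in X .
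\]

If $(*)$ fails, the points where the inclusion holds form a proper analytic subset of $X$, invariant under $K$. Apply Lemma \ref{le:proj}(i) to the Pl\"ucker image of $\cD$. It gives a continuous function on $M$ which is non-decreasing along the orbits of $a$ and strictly increasing off that subset. So $a$ has an open dense set of wandering points. In particular, (c) implies $(*)$ for some $a$.

Next, (a) implies (b) by means of the Haar measure, and (b) implies (c) by Poincar\'e recurrence. For an algebraic action with $\fp=\fz$, the element $\exp Y$ is Anosov as soon as no non-zero weight vanishes at $\delta(Y)$. Since $\delta(\fh)=\fa$, we see that (a) implies (d). The two propositions below therefore complete the proof.

\subsection{Construction of an algebraic model}

\begin{proposition}
If some Anosov element satisfies $(*)$, the action is finitely covered by an algebraic action.
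\end{proposition}

\begin{proof}
The derivations preserving every $\fd_x$ form a Lie algebra normalized by $G$. It contains $\delta(a)$, hence also $[\delta(a),\ad\fg]=\ad(\fg^s\oplus\fg^u)$. By \eqref{eq:crit}, the orbits of $P$ in $\cD$ are open, so $P$ is transitive on $\cD$.

The amenable group $H\times K$ thus preserves a probability of full support on $\cD$. By Poincar\'e recurrence and Lemma \ref{le:proj}(ii), the hyperbolic and nilpotent parts of $\ad Y$ preserve every $\fd_x$, for all $Y\in\fh$. It remains to deal with the elliptic part $\varepsilon(Y)$.

On each generalized root space of the nilpotent algebra $\fh$ in $\fg\otimes\mathbb C$, the derivation $\varepsilon(Y)$ is $i$ times the imaginary part of the root at $Y$. So $\varepsilon$ is linear and vanishes on $[\fh,\fh]$, and its values commute with one another and kill $\fp$. Let $T_e$ be the closure of $\exp\varepsilon(\fh)$, a compact torus of automorphisms of $G$. Put
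\[
G^\sharp=G\rtimes T_e,\qquad \fh^\flat=\{Y-\varepsilon(Y):Y\in\fh\}.
\]
The group $K\times T_e$ acts freely on $D\backslash G^\sharp=X\times T_e$, with quotient $M$. The algebra $\fh^\flat\simeq\fh$ commutes with this group and induces the given action on $M$. The gain is that $\fh^\flat$ normalizes $\fd$.

Let $Q$ be the normalizer of $\fd$ in $G^\sharp$. Its Lie algebra $\fq$ contains $\fg^s$, $\fg^u$, $\fd$ and $\fh^\flat$, so
\begin{equation}\label{eq:q}
\fg^\sharp=\fq+\fk+\ft_e .
\end{equation}
The subgroup $DQ^0$ is open in $Q$, hence closed in $G^\sharp$. So $X'=D\backslash DQ^0$ is a compact connected manifold. It equals $\Gamma\backslash F$, where $F=Q^0/D^0$ and $\Gamma=(D\cap Q^0)/D^0$ is a uniform lattice.

Let $K'$ be the identity component of the stabilizer of $\fd$ in $K\times T_e$. It is compact, with Lie algebra $\fq\cap(\fk+\ft_e)$, and it acts freely on $X'$. The algebra $\fh^\flat\oplus\fk'$ meets $\fd$ trivially, so $\fh^\flat$ defines an algebraic action on $X'/K'$. By \eqref{eq:q}, the equivariant map $X'/K'\to M$ is a local diffeomorphism. It is therefore a finite covering.
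\end{proof}

\subsection{Density of Anosov elements}

\begin{proposition}
If the Anosov elements are dense in $H$, every Anosov element satisfies $(*)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{le:malcev} and \ref{le:weights}, we may write $G=G(U,S,\rho,\varphi)$ with $\delta(\fp)\subset\fa$. Fix an Anosov element $a$. The subalgebra $\fg^\dagger$ generated by $\fg^s\oplus\fg^u$ is an ideal; let $G^\dagger$ be the corresponding subgroup. Let $\fl^\dagger$ be the sum of the simple factors of $\fl$ on which $\delta(a)$ is non-zero. Then $\fl^\dagger\subset\fg^\dagger$ and $\delta(a)\in(\fa_L\cap\fl^\dagger)\oplus\fa_R$.

\smallskip\noindent\emph{Step 1: a base point.}
Let $A_LN_L$ be the solvable part of an Iwasawa decomposition of $L$. The group $NA_LN_L$ acts on $\fg$ by real triangular matrices, so it fixes a point of $\cD$ by Lemma \ref{le:proj}(iii). We take this point as $\fd=\fd_{x_+}$. Being normal, $N$ fixes every point of $\cD$.

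Let $b\in\fa_R$, and write $b=\delta(Y)$. The map $\exp Y$ has a recurrent point in $\cD$, so $b$ preserves some $\fd_x$. Since $b(\fg)\subset\fn$, the conjugates of $b$ differ from $b$ by elements of $\ad\fn$. So $b$ preserves every $\fd_x$.

It now suffices to show that $\fl^\dagger$ normalizes $\fd$. The ideal $\fl^\dagger+\fn$ will then normalize every $\fd_x$, which gives $(*)$. Let $\alpha$ be a positive root of $\fl^\dagger$ and let $f\in\fl_{-\alpha}$ be non-zero. Complete $f$ to an $\mathfrak{sl}_2$-triple $(e,\check\alpha,f)$, with $e\in\fl_\alpha$ and $\check\alpha\in\fa_L$. We know that $e$ and $\fa$ preserve $\fd$, and we must show that $f$ does.

Let $w\in G^\dagger$ be the Weyl element of this triple, and put $x_-=x_+w$. Then $\fa$ preserves $\fd_{x_-}$. Its weights on $\fg/\fd_{x_-}$ are the reflections of its weights on $\fg/\fd_{x_+}$.

\smallskip\noindent\emph{Step 2: at $x_\pm$, the coroot acts like an element of $\delta(\fp)$.}
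Since $\check\alpha\in\fg^c$, the vector field $\check\alpha$ can be written $\sum\xi_iY_i$, where $(Y_i)$ is a basis of $\fp$ and the $\xi_i$ are smooth functions on $X$. For $W\in\fg^s$ we have
\[
[W,\check\alpha]=\sum(W\xi_i)Y_i+\sum\xi_i[W,Y_i].
\]
All the brackets lie in $\fg^s$, so $W\xi_i=0$ by \eqref{eq:crit}. The same holds for $W\in\fg^u$. Hence the $\xi_i$ are constant on the orbit $x_+G^\dagger$, and there is $Y\in\fp$ such that $Y-\check\alpha$ vanishes on this orbit.

For $x=x_\pm$ we deduce that $Y-\check\alpha\in\fd_x$ and $[Y-\check\alpha,\fg^\dagger]\subset\fd_x$. So $\ad Y$ preserves $\fd_x$ and agrees with $\ad\check\alpha$ on $(\fg^\dagger+\fd_x)/\fd_x$. The same is then true of its hyperbolic part $\delta(Y)$. The space $\fg/(\fg^\dagger+\fd_x)$ is a quotient of $\fp$, and both $\delta(Y)$ and $\ad\check\alpha$ vanish on it. Their difference lies in $\fa$, so it is diagonalizable. Therefore
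\begin{equation}\label{eq:same}
\delta(Y)=\ad\check\alpha\quad\text{on }\fg/\fd_{x_\pm}.
\end{equation}

\smallskip\noindent\emph{Step 3: comparing indices.}
By density, there is an Anosov element $a'$ with $b=\delta(a')$ as close as we wish to $\delta(Y)$. By Proposition \ref{pr:crit}, $b$ has the same number of positive eigenvalues on $\fg/\fd_{x_+}$ and on $\fg/\fd_{x_-}$, namely the stable dimension of $a'$.

Let $\chi$ be a weight on one of these two spaces. If $\chi(\check\alpha)\ne0$, then $\chi(b)$ has the sign of $\chi(\check\alpha)$, by \eqref{eq:same}, and the reflection reverses that sign. If $\chi(\check\alpha)=0$, the reflection fixes $\chi$, so $\chi$ contributes equally at $x_+$ and $x_-$. Hence $\check\alpha$ has as many positive as negative eigenvalues on $\fg/\fd$. The same holds on the $\mathfrak{sl}_2$-module $\fg$, and therefore on $\fd$.

Let $\fd_j$ be the $j$-eigenspace of $\check\alpha$ in $\fd$. For $j\ge0$, the map $(\ad e)^j:\fd_{-j}\to\fd_j$ is injective. By the count just made, all these maps are bijective. Given $v\in\fd_{-j}$, choose $v'\in\fd_{-j-2}$ with $(\ad e)^{j+2}v'=(\ad e)^{j+1}v$. Then $v-[e,v']$ has weight $-j$ and is killed by $(\ad e)^{j+1}$, so it is killed by $\ad f$. By descending induction on $j$, the space $\fd$ is generated under $\ad e$ by lowest weight vectors. So $\fd$ is an $\mathfrak{sl}_2$-submodule. The root spaces generate $\fl^\dagger$, and the proof is complete.
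\end{proof}

\section{Conclusion}\label{sec:concl}

\subsection{Nil-suspensions}
Let $\Gamma=\Gamma(\Lambda,\psi,\Gamma_0,\tau)$. Since $\theta(\Lambda)$ is discrete and $C$ is compact, $\varphi(\Lambda)$ is discrete, so $N$ is rational. The image of $\Gamma$ in $G/NC=(U/N)\times L$ is the direct product of the images of $\Lambda$ and $\Gamma_0$.

Suppose that $\fh$ is nilpotent and $\fk=[\fm,\fm]$; by Theorem \ref{th:nil}, every other nilpotent action is a quotient of such an action by a torus. For $\lambda\in\Lambda\cap N$, the automorphism $\rho(\psi(\lambda))$ preserves $\Lambda$ and lies in a compact group. So these automorphisms form a finite group. Thus, after a finite cover, $M$ is an equivariant nilmanifold bundle. Its base is the product of a torus, acted on by translations, with a modified Weyl chamber action (a point if $L$ is trivial). This recovers the description by nil-suspensions in \cite{BM1}, with a direct product as base.

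Not every nil-extension of a semisimple group can occur. In $\SO(n,1)^0\ltimes\RR^{n+1}$ with $n\ge3$, the algebra $\fm=\mathfrak{so}(n-1)$ acts non-trivially on $\fu_0=\RR^{n-1}$. By Theorem \ref{th:nil}, no lattice in this group gives an algebraic Anosov action of a nilpotent group. The condition on $\fm$ must therefore be added to the construction in \cite[\S2.4.2]{BM1}. By Theorem \ref{th:acting}, every such lattice does give an Anosov action of $\fz=\RR\times(\mathfrak{so}(n-1)\ltimes\RR^{n-1})$.

\subsection{Flows}
Every non-zero time of an Anosov flow is an Anosov element. Theorem \ref{th:homog} therefore extends Tomter's classification to all compact homogeneous spaces.

\begin{corollary}
Every homogeneous Anosov flow on a closed manifold $D\backslash G/K$ is finitely covered by an algebraic Anosov flow.
\end{corollary}

\subsection{What is not classified}
When $D$ is not discrete, Proposition \ref{pr:crit} decides whether a given action is Anosov, for any $H$. However, we do not list the actions which fail the conditions of Theorem \ref{th:homog}, and we prove that theorem only for nilpotent $H$.

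\section{Appendix}

\subsection{Classical facts}

\begin{enumerate}
\item[(F1)] Lattices in connected Lie groups are finitely generated \cite{GS}. In connected solvable groups they are uniform and polycyclic \cite[Ch.~III]{Ra}. If a lattice has discrete image modulo a closed normal subgroup, then this image and the intersection with the subgroup are lattices. Conversely, a subgroup whose image and intersection are lattices is a lattice, uniform if and only if both are \cite[Ch.~I]{Ra}.

\item[(F2)] (Auslander) The closure of the image in $G/R$ of a discrete subgroup of $G$ has solvable identity component \cite[Theorem 8.24]{Ra}. (Borel) In a connected semisimple group without compact factors, a closed subgroup of finite covolume has Zariski dense adjoint image \cite[Ch.~V]{Ra}.

\item[(F3)] A finitely generated subgroup of $\GL(n,\mathbb C)$ has a neat subgroup of finite index \cite[Theorem 6.11]{Ra}. Subgroups of a neat group are torsion-free and have connected Zariski closure. A $\QQ$-morphism maps an arithmetic subgroup into an arithmetic subgroup \cite{Bo}.

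\item[(F4)] (Mostow's algebraic hull) Let $\Delta$ be a torsion-free polycyclic group, Zariski dense in a real algebraic group $\bB$. Suppose that the unipotent radical of $\bB$ contains its centralizer and has dimension equal to the rank of $\Delta$. Then $\bB$ has a $\QQ$-structure such that $\Delta\subset\bB(\QQ)$ and every automorphism of $\Delta$ extends to a $\QQ$-automorphism of $\bB$. See \cite[Ch.~IV]{Ra} and \cite[Appendix A]{Ba}.

\item[(F5)] A linear algebraic group over a field of characteristic zero is the semidirect product, over that field, of its unipotent radical and a reductive subgroup. Any reductive subgroup defined over the field is conjugate into this one by a rational point of the unipotent radical \cite{Mo0}.

\item[(F6)] (Malcev) A discrete subgroup of a simply connected nilpotent group $U$ is a uniform lattice in its Zariski closure. Suppose that $U$ has a $\QQ$-structure, and let $\mathcal L$ be a $\ZZ$-lattice in $\fu(\QQ)$. Then $\exp\mathcal L$ generates a lattice. For sufficiently divisible $m$, the set $\exp(m\mathcal L)$ is a subgroup, and it lies in any prescribed lattice of $U(\QQ)$ \cite[Ch.~II]{Ra}.
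\end{enumerate}

\subsection{The Malcev splitting}

\begin{lemma}\label{le:malcev}
Every simply connected Lie group is isomorphic to some $G(U,S,\rho,\varphi)$.
\end{lemma}

\begin{proof}
Let $\fg=\fr\rtimes\fs$ be a Levi decomposition, and let $\fn$ be the nilradical. In the Zariski closure of $\Ad G$, choose a maximal reductive subgroup containing $\Ad S$. Let $\ft$ be the centre of its Lie algebra. Then $\ft$ kills $\fs$ and maps $\fr$ into $\fn$.

The radical of the Lie algebra of the closure is the direct sum of $\ft$ and an ideal of nilpotent derivations. Let $\pi(Y)\in\ft$ be the corresponding component of $\ad Y$, for $Y\in\fr$. The map $\pi$ vanishes on $\fn$, which contains $[\fg+\ft,\fr]$. So $\fu=\{Y-\pi(Y):Y\in\fr\}$ is a nilpotent ideal of $\fg\rtimes\ft$, complementary to $\fs\oplus\ft$. Define $d\varphi(Y-\pi(Y))=\pi(Y)$, and let $\rho$ be the action of $S$ on $\fu$. The group \eqref{eq:G} is then simply connected with Lie algebra $\fg$.
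\end{proof}

\subsection{Projective dynamics}

\begin{lemma}\label{le:proj}
Let $g\in\GL(V)$, where $V$ is a real vector space of finite dimension.

\textup{(i)} Let $K$ be a compact linear group commuting with $g$. There is a continuous $K$-invariant function $\Phi$ on $\mathbb P(V)$ with $\Phi\circ g\ge\Phi$, where equality holds only at points fixed by the hyperbolic part of $g$.

\textup{(ii)} A recurrent point of $g$ in $\mathbb P(V)$ is fixed by the hyperbolic and unipotent parts of $g$.

\textup{(iii)} A connected group of real triangular matrices has a fixed point in every non-empty closed invariant subset of $\mathbb P(V)$.
\end{lemma}

\begin{proof}
(i) Let $V=\bigoplus V_j$ be the eigenspace decomposition of the hyperbolic part, in increasing order. Choose a $K$-invariant Euclidean norm for which the $V_j$ are orthogonal and $\|g|_{V_j}\|<m(g|_{V_{j+1}})$. Put $\Phi([v])=\sum_j\|v_{>j}\|^2/\|v\|^2$. Each term is non-decreasing under $g$, and strictly increasing unless it equals $0$ or $1$.

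(ii) By (i), the hyperbolic part fixes the point $p$. Let $g_e,g_u$ be the elliptic and unipotent parts. The sequence $g_u^np$ converges to a fixed point $p'$ of $g_u$. The powers of $g_e$ lie in a compact group commuting with $g_u$. By recurrence, $p$ is the image of $p'$ under an element of that group, so $g_up=p$.

(iii) Each orbit in $\mathbb P(V)$ of a one-parameter group with real eigenvalues converges to a fixed point. Apply this successively along a normal series with one-dimensional quotients, each time inside the fixed set of the previous subgroup.
\end{proof}

\end{document}
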